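\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{rema}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Cusp}{\mathrm{Cob}^{SO}\Sigma^{1,1,0}}
\newcommand{\half}{[\tfrac12]}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Cusp maps and stable homotopy groups of spheres:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\def\thesection{\S\arabic{section}}

\begin{abstract}
Nagy, Sz\H{u}cs and Terpai expressed the cobordism groups of oriented codimension $1$ cusp maps, modulo $2$-primary torsion, through multiplication by $\alpha_1$ in the stable homotopy ring of spheres. We give a short proof from textbook results. After $2$ is inverted, these groups are the homotopy groups of a spectrum with two cells, and the attaching map is non-trivial because every closed oriented $3$-manifold bounds.
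\end{abstract}

\section{Introduction}

A smooth map of an $n$-manifold into $\R^{n+1}$ is a \emph{cusp map} if each of its germs is regular or, in suitable coordinates, is the product of an identity map with one of Morin's germs \cite{Mo}
\begin{align*}
(t,x)&\mapsto(t,\,tx,\,x^2) &&(\text{fold, }\Sigma^{1,0}),\\
(t_1,t_2,t_3,x)&\mapsto(t_1,\,t_2,\,t_3,\,t_1x+t_2x^2,\,t_3x+x^3) &&(\text{cusp, }\Sigma^{1,1,0}).
\end{align*}
Let $f_0$, $f_1$ be cusp maps of closed oriented $n$-manifolds $M_0$, $M_1$ into $\R^{n+1}$. A \emph{cobordism} between them is a cusp map $W\to\R^{n+1}\times[0,1]$ of an oriented cobordism $W$ from $M_0$ to $M_1$ that sends interior to interior and equals $f_i\times\mathrm{id}$ on a collar of $M_i$. Under disjoint union the cobordism classes form the group $\Cusp(n+1)$.\footnote{By multijet transversality, requiring also that the branches at multiple points be in general position does not change the group.}

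Sz\H{u}cs \cite{Sz2} determined this group modulo $2$- and $3$-primary torsion, and Nagy, Sz\H{u}cs and Terpai \cite{NST} settled the prime $3$ up to an extension. Their proof starts from the classifying spaces and key fibrations of \cite{RSz,Sz1} and passes through projections of immersions (prim maps). It uses canonical framings of the singular strata, a product formula for the differentials of a spectral sequence, proved with a strengthened compression theorem, and an earlier count of the cusps of prim maps of $4$-manifolds. The sequel \cite{ST} uses the key fibrations and the framings to identify the prim spectral sequence with that of $\mathbb CP^\infty$ in stable homotopy.

Here the theorem of \cite{NST} is proved without these tools. We write the cobordism groups as homotopy groups of a Thom spectrum and check that away from $2$ it has only two cells. The attaching map does not have to be computed: it lies in a group of order $3$, and it cannot vanish because $\Cusp(4)=0$. Apart from standard algebraic topology and transversality, we quote only Morin's normal forms, Rokhlin's theorem $\Omega_3^{SO}=0$ and the holonomic approximation theorem.

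\section{Notation and formulation of the result}

We write $\pi^s(n)$ for the $n$th stable stem, which is zero for $n<0$, and $\Lambda$ for the ring $\Z\half$. The odd part of $\pi^s(3)\cong\Z_{24}$ is generated by an element $\alpha_1$ of order $3$ \cite{To}. The same symbol stands for the homomorphism $x\mapsto\alpha_1\circ x$.

Let $\mathcal C_2$ be the class of finite abelian $2$-groups. As in \cite{NST}, a sequence of homomorphisms is \emph{$\mathcal C_2$-exact} if for any two consecutive arrows, $d$ followed by $d'$, the groups $\im(d'\circ d)$ and $\ker d'/(\ker d'\cap\im d)$ lie in $\mathcal C_2$.

\begin{theorem}[{\cite[Theorem 1]{NST}}]\label{th:main}
For every $n\geq0$ there is a $\mathcal C_2$-exact sequence
\begin{align*}
0\to\Coker\bigl(\alpha_1:\pi^s(n-3)\to\pi^s(n)\bigr)&\to\Cusp(n+1)\\
&\to\ker\bigl(\alpha_1:\pi^s(n-4)\to\pi^s(n-1)\bigr)\to0.
\end{align*}
\end{theorem}

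We deduce it from the following statement, which also specifies the extension away from $2$.

\begin{theorem}\label{th:cone}
The group $\Cusp(n+1)$ is finitely generated, and
\[
\Cusp(n+1)\otimes\Lambda\cong\pi^s_n(S^0\cup_{\alpha_1}e^4)\otimes\Lambda,
\]
where $S^0\cup_{\alpha_1}e^4$ is the stable mapping cone of $\alpha_1$.
\end{theorem}

\begin{rema}
Several steps are special cases of known results, and are proved here because in this case the proofs are short. Proposition~\ref{prop:h} is an instance of the $h$-principle of du Plessis \cite{dP1,dP2}. The description of cobordism groups of singular maps by Thom spectra (Proposition~\ref{prop:thom}) was conjectured by Kazarian and established by Sz\H{u}cs \cite{Sz1}, Ando \cite{An} and Sadykov \cite{Sa}; we follow the $h$-principle approach of the last two. The filtration in Lemma~\ref{lem:homology} is Kazarian's (see \cite{Sz1}), and the fact that folds contribute only $2$-torsion appears in \cite{Sz2,NST}. The contribution of this paper is to read the attaching map off Lemma~\ref{lem:three}, and the direct proof that results.
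\end{rema}

\section{Jets arising from cusp maps}

\subsection{Admissible jets}

All jets have order $3$. For a jet $p:(\R^a,0)\to(\R^b,0)$, let $A(p)$ be the quotient of $\R[x_1,\dots,x_a]$ by the components of $p$ and all monomials of degree $4$.

\begin{defin}
The jet $p$ is \emph{admissible of type $r$}, where $r\in\{0,1,2\}$, if $A(p)\cong\R[x]/(x^{r+1})$.
\end{defin}

This does not depend on coordinates, so it makes sense for jets of maps between manifolds. Admissibility is equivalent to $\dim\ker dp\leq1$ together with $\dim A(p)\leq3$. Both dimensions are upper semicontinuous, so the condition is open. It is preserved by restriction to a submanifold of the source, since restriction replaces $A(p)$ by a quotient.

Let $Y_m$ be the space of admissible jets $(\R^m,0)\to(\R^{m+1},0)$, and $Y_m^r$ the subset of those of type $r$. Write a jet as a sum $p=L+p_2+p_3$ of homogeneous polynomial maps. Then $p\in Y^0_m$ if and only if $L$ is injective.

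Suppose that $\ker L$ is a line. Choose a unit vector $u$ in it, and let $Q$ be the plane $(\im L)^\perp$. Near the origin $p^{-1}(Q)$ is a smooth curve tangent to $u$. In terms of the parameter $x=\langle\,\cdot\,,u\rangle$, along this curve
\begin{equation}\label{eq:curve}
p=a_2x^2+a_3x^3+O(x^4),\qquad a_2,a_3\in Q.
\end{equation}
Here $a_2$ is the $Q$-component of $p_2(u)$, and $a_3$ is the $Q$-component of $p_3(u)$ plus a function of $L$, $u$ and $p_2$. So for fixed $(L,u)$ the pair $(a_2,a_3)$ is part of a global coordinate system on the vector space of pairs $(p_2,p_3)$. The algebra $A(p)$ is the quotient of $\R[x]/(x^4)$ by the two components of \eqref{eq:curve}. Hence
\begin{equation}\label{eq:strata}
p\in Y^1_m\iff a_2\neq0,\qquad\qquad p\in Y^2_m\iff a_2=0,\ a_3\neq0.
\end{equation}
These are the Boardman strata $\Sigma^{1,0}$ and $\Sigma^{1,1,0}$. The linear maps $\R^m\to\R^{m+1}$ with $k$-dimensional kernel have codimension $k(k+1)$. Therefore $Y^r_m$ is a submanifold of codimension $2r$, and the non-admissible jets form a finite union of submanifolds of codimension at least $6$.

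\begin{fact}[Morin \cite{Mo}]\label{fact:morin}
A map $f:W^m\to\R^{m+1}$ is a cusp map if and only if its jets are admissible and $j^3f$ is transverse to the strata of types $1$ and $2$.
\end{fact}

By Thom's transversality theorem, a map of a compact manifold $W$ that has admissible jets, and is a cusp map near $\partial W$, becomes a cusp map after an arbitrarily small perturbation away from $\partial W$.

\begin{lemma}\label{lem:three}
$\Cusp(4)=0$.
\end{lemma}

\begin{proof}
Let $f:M^3\to\R^4$ be a cusp map. By Rokhlin's theorem \cite{Ro}, $M$ bounds a compact oriented manifold $W^4$. Extend $f\times\mathrm{id}$ from a collar to a generic map $W\to\R^4\times[0,1)$ sending interior to interior. Since $4<6$, its jets are admissible, so it is a cusp map by Fact~\ref{fact:morin}.
\end{proof}

\subsection{Suspension and realization of jets}

The \emph{suspension} $p\mapsto p\times\mathrm{id}_\R$ embeds $Y_m$ in $Y_{m+1}$, equivariantly for the action of $O(m)$ on the source.

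\begin{lemma}\label{lem:stab}
The suspension $Y_m\to Y_{m+1}$ is $m$-connected.
\end{lemma}

\begin{proof}
Use coordinates $(y,t)\in\R^m\times\R$ in the source of a jet $q\in Y_{m+1}$. The condition $\partial_tq(0)=0$ defines a closed submanifold of codimension $m+2$, so the inclusion of its complement $U$ in $Y_{m+1}$ is $(m+1)$-connected. The map $U\to\R^{m+2}\setminus0$, $q\mapsto\partial_tq(0)$, is $GL(m+2)$-equivariant, hence a fibre bundle. Its base is $m$-connected, so the inclusion in $U$ of the fibre $Z$ over the last basis vector is $m$-connected.

Let $q\in Z$ have last component $\ell$. The jet $\varphi=(y,\ell)$ is invertible, and there are unique $p$ and $h$ with
\[
q\circ\varphi^{-1}(y,t)=\bigl(p(y)+t\,h(y,t),\ t\bigr),\qquad h(0)=0,\quad\deg h\leq2.
\]
Clearly $A(q)\cong A(p)$. Thus $q\mapsto(p,(h,\ell))$ identifies $Z$ with the product of $Y_m$ and an affine space. The suspensions form the slice $(h,\ell)=(0,t)$, so $Y_m\to Z$ is a homotopy equivalence.
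\end{proof}

A section of a jet bundle is called admissible if all its values are.

\begin{prop}\label{prop:h}
Let $W$ be a compact $m$-manifold and $P\subset\R^{m+1}$ an open set. Let $s$ be an admissible section of $J^3(W,P)\to W$ that near $\partial W$ is the jet extension of a cusp map. Then $s$ is homotopic, through admissible sections and relative to a neighbourhood of $\partial W$, to the jet extension of a cusp map $W\to P$.
\end{prop}

The proof is in the Appendix.

\section{The Thom spectrum of cobordisms of cusp maps}

\subsection{The spectrum and its homotopy groups}

For a Euclidean vector bundle $\zeta$ of rank $m$, let $Y(\zeta)$ be the associated bundle with fibre $Y_m$. Let
\[
B_m=ESO(m)\times_{SO(m)}Y_m
\]
be its total space in the universal oriented case. Let $B$ be the homotopy colimit of the spaces $B_m$ under suspension, and $\xi$ the stable bundle induced by $B\to BSO$. Denote by $\E$ the Thom spectrum of $-\xi$, normalized to have its bottom cell in dimension $0$.

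A \emph{formal structure} on a compact oriented Riemannian manifold $W$ is a section of $Y(TW\oplus\R^l)$ for some $l$, taken up to homotopy and suspension. This is the same as a lift of the stable tangent bundle of $W$ to $B$. The Pontryagin--Thom theorem \cite[Chapter II]{St} therefore reads as follows.

\begin{fact}
The group $\pi_n(\E)$ is the bordism group of closed oriented $n$-manifolds with formal structure.
\end{fact}

\begin{prop}\label{prop:thom}
$\Cusp(n+1)\cong\pi_n(\E)$.
\end{prop}

\begin{proof}
By means of the exponential map, an admissible section of $J^3(W,P)$ is the same as a map $W\to P$ together with a section of $Y(TW)$. With product metrics on collars, the jet of $f\times\mathrm{id}$ is the suspension of that of $f$. So $[f]\mapsto[M,j^3f]$ is a well-defined additive map $\Cusp(n+1)\to\pi_n(\E)$.

By Lemma~\ref{lem:stab} the pair $(Y_{m+l},Y_m)$ is $m$-connected. Hence, if $\dim W=m$, any section of $Y(TW\oplus\R^l)$ can be deformed into $Y(TW)$, relative to a subcomplex over which it already lies there.

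In particular, a formal structure on a closed manifold $M^n$ is represented by a section of $Y(TM)$. Pair it with a constant map to $P=\R^{n+1}$ and apply Proposition~\ref{prop:h}. This proves surjectivity.

For injectivity, let $W^{n+1}$ be a bordism from $(M_0,j^3f_0)$ to $(M_1,j^3f_1)$. We may represent its formal structure by a section of $Y(TW)$ that equals the jet of $f_i\times\mathrm{id}$ on a collar of $M_i$. Remove the outer halves of the collars to get a manifold $W'$. On the inner halves the maps $f_i\times\mathrm{id}$ take values in the convex set $P=\R^{n+1}\times(0,1)$, so they extend to a map $W'\to P$. Proposition~\ref{prop:h} now gives a cusp map $W'\to P$ equal to $f_i\times\mathrm{id}$ near $\partial W'$. Restoring the outer halves yields a cobordism from $f_0$ to $f_1$.
\end{proof}

\subsection{The homology groups}

\begin{lemma}\label{lem:homology}
The groups $H_j(B;\Z)$ are finitely generated. The group $H_j(B;\Lambda)$ is $\Lambda$ for $j=0,4$ and zero otherwise.
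\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stab}, and since $BSO(m)\to BSO(m+1)$ is $m$-connected, the map $B_m\to B$ is $m$-connected. So we work with $B_m$, in degrees that are small compared with $m$. Let $B^r=ESO(m)\times_{SO(m)}Y^r_m$, and let $B^{\leq r}$ be the open set $B^0\cup\dots\cup B^r$.

\emph{The strata.} The map $p\mapsto L$ is an equivariant bundle with contractible fibres from $Y^0_m$ to the space of injective linear maps. On the latter $SO(m)$ acts freely. An orbit is determined by the oriented hyperplane $\im L$ and an inner product on it. Inner products form a convex set, so $B^0\simeq S^m$.

For $r=1,2$, the two choices of $u$ define a double cover of $Y^r_m$, and hence a double cover $\widetilde B^r\to B^r$. By \eqref{eq:strata}, the map
\[
(p,u)\mapsto(L,u,a_{r+1}),\qquad a_{r+1}\in Q\setminus0,
\]
is an equivariant bundle with contractible fibres. Again $SO(m)$ acts freely on the base. The vector $u$ orients $u^\perp$, hence $\im L$, hence $Q$. An orbit is determined by the oriented plane $Q$, the vector $a_{r+1}$, and the inner product on $\im L$ transported from $u^\perp$. Thus $\widetilde B^r$ is homotopy equivalent to the Stiefel manifold of $2$-frames in $\R^{m+1}$, which is $(m-2)$-connected. In our range of degrees $B^r$ therefore has the homology of the group $\Z_2$, with any local coefficients.

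\emph{Their normal bundles.} The normal bundle of $B^1$ is $\Hom(\ker L,Q)$. That of $B^2$ has the further summand $\Hom((\ker L)^{\otimes2},Q)$, corresponding to the equation $a_2=0$. Tensoring a plane bundle with a line bundle does not change its orientation character, so each summand has the same character as $Q$. This is the non-trivial character $w$ of $\Z_2$, because $u$ and $-u$ orient $Q$ oppositely. Hence the normal bundle of $B^r$ has character $w^r$.

The Thom isomorphism now gives, for $r=1,2$ and $G=\Z$ or $\Lambda$,
\[
H_j(B^{\leq r},B^{\leq r-1};G)\cong H_{j-2r}(\Z_2;\,G\text{ twisted by }w^r).
\]
For $G=\Z$ these groups are finitely generated. For $G=\Lambda$ only the coinvariants $H_0(\Z_2;\,\cdot\,)$ can be non-zero. They are $\Lambda/2\Lambda=0$ for $r=1$, and $\Lambda$ for $r=2$. The exact sequences of the two pairs finish the proof.
\end{proof}

\section{Computation of the cobordism group of cusp maps}

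\begin{proof}[Proof of Theorem~\ref{th:cone}]
The spectrum $\E$ is connective. Since $\xi$ is oriented, it has the same homology as $B$. By Lemma~\ref{lem:homology} and Serre's theorem \cite{Se} its homotopy groups are finitely generated, and by Proposition~\ref{prop:thom} they are the groups $\Cusp(n+1)$.

A point of $B$ gives a map of spectra $S^0\to\E$ that is an isomorphism on $H_0$. After $2$ is inverted, the only homology of its cofibre is $\Lambda$ in degree $4$. By the Hurewicz and Whitehead theorems that cofibre is $S^4\half$. So there is a cofibre sequence
\[
S^3\half\xrightarrow{\ \theta\ }S^0\half\longrightarrow\E\half,
\qquad\theta\in\pi^s(3)\otimes\Lambda=\{0,\pm\alpha_1\}.
\]
Its homotopy exact sequence is
\begin{equation}\label{eq:les}
\begin{aligned}
\pi^s(n-3)\otimes\Lambda\xrightarrow{\ \theta\ }\pi^s(n)\otimes\Lambda&\to\Cusp(n+1)\otimes\Lambda\\
&\to\pi^s(n-4)\otimes\Lambda\xrightarrow{\ \theta\ }\pi^s(n-1)\otimes\Lambda.
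\end{aligned}
\end{equation}
For $n=3$ the middle group vanishes by Lemma~\ref{lem:three}, so $\theta:\Lambda\to\Z_3$ is onto. Hence $\theta=\pm\alpha_1$, and $\E\half\simeq(S^0\cup_{\alpha_1}e^4)\half$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Tensoring with $\Lambda$ commutes with kernels and cokernels. So \eqref{eq:les} with $\theta=\pm\alpha_1$ gives a short exact sequence whose terms are those of Theorem~\ref{th:main} tensored with $\Lambda$. The three groups in the theorem are finitely generated. Hence, after multiplication by a power of $2$, the two maps come from homomorphisms between these groups themselves. For the resulting sequence, the groups in the definition of $\mathcal C_2$-exactness are finitely generated and vanish when tensored with $\Lambda$. They are therefore finite $2$-groups.
\end{proof}

\section*{Appendix: proof of Proposition~\ref{prop:h}}

We combine du Plessis's device of locally adding a source variable \cite{dP2} with the holonomic approximation theorem. A section of a jet bundle is \emph{holonomic} where it is the jet extension of a map.

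\begin{fact}[{\cite[Theorem 3.1.1]{EM}, relative form}]\label{fact:hol}
Let $K$ be a compact subcomplex of positive codimension in a smoothly triangulated manifold $V$. Let $s$ be a section of $J^3(V,\R^b)$ defined near $K$ and holonomic near a subcomplex $K_0\subset K$. For any $\varepsilon>0$ there are an isotopy $h_\lambda$ of $V$, $\lambda\in[0,1]$, with $h_0=\mathrm{id}$, and a map $f$ into $\R^b$ defined near $h_1(K)$, such that $h_\lambda$ moves points by less than $\varepsilon$ and $j^3f$ is pointwise $\varepsilon$-close to $s$. Near $K_0$ one can require $h_\lambda=\mathrm{id}$ and $j^3f=s$.
\end{fact}

Attach an outer collar to $W$ and extend $s$ holonomically over it. Nothing will be changed near $\partial W$.

\medskip\noindent
{\bf Step 1: adding a variable.} Let $p$ be a jet of a map $W\to\R^{m+1}$. Call $v\in\R^{m+1}$ \emph{good} for $p$ if the jet of $(y,t)\mapsto p(y)+tv$ is admissible. This is an open condition on $p$, and by restriction it implies that $p$ is admissible.

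Conversely, every admissible jet has a good vector. In type $0$, take any $v\notin\im dp$. In type $r=1$ or $2$, use the notation of \eqref{eq:curve} and take a non-zero $v\in Q$ orthogonal to $a_{r+1}$. The algebra of $p(y)+tv$ is the quotient of $\R[x,t]$ by the monomials of degree $4$ and the components of $a_2x^2+a_3x^3+tv$. The component along $v$ eliminates $t$, and the component along $a_{r+1}$ is $x^{r+1}$ times a unit. So the algebra is $\R[x]/(x^{r+1})$.

Hence there are a finite open cover $\{U_i\}$ of $W$ and vectors $v_i$ such that $v_i$ is good for $s$ on $\overline{U_i}$. Triangulate $W$ so finely that every $m$-simplex lies in some $U_i$.

\medskip\noindent
{\bf Step 2: the $(m-1)$-skeleton.} Apply Fact~\ref{fact:hol} to the $(m-1)$-skeleton $K$, with $K_0=\partial W$. Let $\chi:W\to[0,1]$ be supported in the domain of $f$ and equal to $1$ near $h_1(K)$. Using the vector bundle structure of $J^3(W,\R^{m+1})\to W$, put
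\[
s'=s+\chi\cdot(j^3f-s).
\]
This section is holonomic near $h_1(K)$. For small $\varepsilon$, every section on the segment from $s$ to $s'$ lies in $J^3(W,P)$ and has $v_i$ as a good vector on $\overline{U_i}$; in particular it is admissible. Moreover, the image under $h_1$ of every $m$-simplex still lies in some $U_i$.

\medskip\noindent
{\bf Step 3: the $m$-simplices.} Let $D\subset U_i$ be such an image. Define a section $\hat s$ of $J^3(W\times\R,\R^{m+1})$ as follows: if $s'(y)=j^3_yg$, then $\hat s(y,t)$ is the jet at $(y,t)$ of the map $(y',t')\mapsto g(y')+t'v_i$. Near $D\times0$ this section is admissible and lies in $J^3(W\times\R,P)$. Near $\partial D\times0$ it is holonomic.

Apply Fact~\ref{fact:hol} to the pair $(D\times0,\partial D\times0)$, which has codimension $1$ in $W\times\R$. We get an isotopy of embeddings $e_\lambda:D\to W\times\R$ with $e_0(y)=(y,0)$, and a map $F$ defined near $e_1(D)$ with $j^3F$ close to $\hat s$. Write $e_\lambda^*$ for the restriction of jets along $e_\lambda$; it preserves admissibility. For small $\varepsilon$, the homotopy
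\[
e_\lambda^*\hat s,\qquad\text{followed by}\qquad e_1^*\bigl((1-\lambda)\hat s+\lambda\,j^3F\bigr),
\]
therefore consists of admissible sections of $J^3(D,P)$. It leads from $s'|_D$ to $j^3(F\circ e_1)$ and is stationary near $\partial D$.

These homotopies fit together over $W$ and end at the jet extension of a map $W\to P$ with admissible jets. By Fact~\ref{fact:morin} and transversality, a small perturbation away from $\partial W$ makes it a cusp map. \qed

\end{document}
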